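# A Direct Proof of the Hardness of Learning Monotone Circuits and Approximating Their Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of two theorems of Cavalar, de Rezende, Gray and Santhanam, in a stronger form. Under the Randomised Exponential-Time Hypothesis (rETH):

1. No quasipolynomial-time algorithm PAC-learns monotone formulas of size $n$ on $n$ variables by monotone circuits.
2. For every $\epsilon>0$, no quasipolynomial-time algorithm approximates within a factor $N^{1-\epsilon}$ the size of the smallest monotone circuit consistent with a list of labelled examples of total length $N$.

Our examples are noisy copies of additive secret shares. A satisfying assignment gives a parity that ignores the noise. When there is no such assignment, the noise has small bias and Razborov's approximation method applies. The proof uses no proof complexity, lifting theorem or PCP theorem.

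## 1 Introduction

**Meta-complexity.** Given labelled examples $(x_i,b_i)$, how large is the smallest circuit consistent with them? For general circuits this problem is NP-hard [ILO20], and Hirahara [Hir22] used secret sharing to prove inapproximability for partial truth tables. Hardness within a polynomial factor has been much more difficult to obtain from worst-case assumptions.

**Learning.** The associated search problem is PAC-learning. Worst-case hardness is known for weak hypothesis classes [ABFKP08], while there are barriers to proving it for unrestricted hypotheses [ABX08].

Cavalar, de Rezende, Gray and Santhanam [CdRGS26] made progress on both questions in the monotone setting. Under rETH, their Theorem 1.1 says that learning monotone formulas of size $n$ by monotone circuits of size $n^{(\log n)^{1-\alpha}}$ takes time $n^{\Omega(\log n)}$. Their Theorem 1.2 says that telling whether $O(n^c\log n)$ examples fit a monotone formula of size $n$, or fit no monotone circuit of size $n^c$, takes time $N^{\Omega(\log N)}$.

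Their proof builds a shallow variant of the refutation formula of Atserias and Müller [AM20]. It bounds the Resolution width of this formula by a reduction from a pigeonhole principle on expanders. It then applies an average-case modification of the lifting theorem of [dRV25]. In this paper we replace all three steps by one elementary construction.

### 1.1 Our Results

The first result concerns learning. The hypothesis may be any monotone circuit that the learner has time to write down.

**Theorem 1.1 (Informal).** *Under rETH, for every constant $C$, monotone formulas of size $(\log n)^{O(\log\log n)}$ on $n$ variables cannot be PAC-learned by monotone circuits in time $n^{(\log n)^C}$.*

The formal statement is Theorem 4.3. Since $(\log n)^{O(\log\log n)}\le n$, it implies [CdRGS26, Theorem 1.1]. It also implies their version for juntas, the second item of their Theorem 4.11.

The second result concerns approximation.

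**Theorem 1.2.** *Assume rETH and fix $c>1$ and $C\ge1$. Consider lists of $O(n^c\log n)$ labelled examples of dimension $n$ and total length $N$. No algorithm running in time $N^{(\log N)^C}$ distinguishes lists consistent with a monotone formula of size $n$ from lists consistent with no monotone circuit of size $n^c$. For every $\epsilon>0$, no such algorithm approximates the minimum size of a consistent monotone formula, or of a consistent monotone circuit, within a factor $N^{1-\epsilon}$.*

This implies [CdRGS26, Theorem 1.2]. It follows from Theorem 4.1, which also allows quasipolynomial circuit sizes and rules out agreement $1/2+\gamma$.

Both results come from a single reduction, Theorem 3.3. It has two differences from the reduction in [CdRGS26].

First, our formula in the satisfiable case has exponentially small error, whereas their intermediate gap-learning problem asks for error zero. We do not reprove their statements about that intermediate problem. The difference disappears once examples are sampled, so it does not affect the theorems above.

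Second, our reduction runs in quasipolynomial rather than subexponential time, so no delicate balancing of parameters is needed. In the proof of their Theorem 4.6, a size $m^{O(d+\log n)}$ with $m\asymp n$ is bounded by $2^{O(d)}$, which appears to omit a factor $\log n$ in the exponent. Our proof establishes their stated bounds independently of that estimate.

### 1.2 Technical Overview

**The noise.** From a 3-CNF formula $F$ we construct a random vector $\eta\in\mathbb F_2^D$. If $F$ is satisfiable, some parity $\langle T,\eta\rangle$ is almost always zero. If $F$ is unsatisfiable, every nontrivial parity of $\eta$ is almost unbiased.

**The examples.** Split a secret vector into $w$ additive shares, and give each share a *layer* of $m$ slots. In a positive example the secret is a fixed vector $\theta$, and each share is written in one random slot of its layer. In a negative example the secret is $0$, and every slot holds the share plus fresh noise. A filled slot lists its bits together with their negations. An empty slot is all zero.

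**The two cases.** Given $T$, a monotone formula computes the parity $\langle T,\cdot\rangle$ in each slot, takes an OR over each layer, and adds the results. This recovers the parity of the secret.

If the noise has small bias, a layer of a negative example hits any fixed set as well as $m$ independent random points do. Moreover, fewer than $w$ shares are independent. These two facts suffice for the approximation method.

**Sources of the ideas.** The noise is a sampling version of the PCP-free hardness proof for minimum distance by Bhattiprolu, Guruswami, Lee and Ren [BGLR24, BGR25], which builds on [AK14]. We amplify its gap by tensoring, as in [DMS03], and reduce bias by taking sums, as in [NN93].

The circuit lower bound follows Razborov [Raz85], using Rossman's robust sunflowers [Ros14] in the manner of [CKR22]. The choice of a core with a spread link is standard; see [ALWZ21]. Limited independence has been used in monotone lower bounds in [HR00], and recently in [CFMSY25, CFMSY26, She26]. Our random slot resembles the index gadget of lifting theorems, and secret sharing was used for hardness of learning in [Hir22].

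The contribution here is the distribution of noisy shares, which joins these ingredients. We prove every ingredient in the form we need.

## 2 Preliminaries

Logarithms are in base two. For a 3-CNF formula $F$, we let $|F|\ge2$ be its number of variables plus its number of clauses.

### 2.1 Basic Complexity

Monotone circuits have AND and OR gates of fan-in two and may use the constants $0$ and $1$. Size is the number of gates. A *labelled example of dimension $n$* is a pair in $\{0,1\}^n\times\{0,1\}$.

The hypothesis rETH states that, for some $\epsilon>0$, no bounded-error randomised algorithm decides 3SAT on $k$ variables in time $2^{\epsilon k}$. All algorithms in our hardness statements may be randomised.

A PAC-learner receives independent examples $(x,f(x))$, where $f$ is in the concept class and $x$ has an arbitrary distribution. With probability at least $9/10$ it must output a hypothesis with error at most $1/10$. Fixing these constants only strengthens our lower bounds.

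### 2.2 Small Bias

For vectors, matrices or tensors over $\mathbb F_2$, we write $\langle\cdot,\cdot\rangle$ for the entrywise inner product. A random vector $\eta\in\mathbb F_2^D$ is *$\lambda$-biased* if $|\mathbb E(-1)^{\langle T,\eta\rangle}|\le\lambda$ for all $T\neq0$.

Let $\eta$ be $\lambda$-biased, let $S\subseteq\mathbb F_2^D$ have density $\mu$, and put $g(y)=\Pr_\eta[y+\eta\in S]$. Then $g$ has mean $\mu$, and $|\widehat g(T)|\le\lambda|\widehat{1_S}(T)|$ for $T\ne0$. By Parseval's identity, $g$ has variance at most $\lambda^2$. Hence, for uniform $y$,

$$\mathbb E_y\,|g(y)-\mu|\le\lambda. \tag{1}$$

## 3 The Noisy-Share Distribution

Throughout this section, $F$ is a 3-CNF formula and $w$ is a power of two larger than a suitable absolute constant.

### 3.1 The Noise

**Lemma 3.1.** *In time $|F|^{O(\log w)}$ one can construct a vector $\theta\in\mathbb F_2^D$ and a circuit sampling a random vector $\eta\in\mathbb F_2^D$, where $D=|F|^{O(\log w)}$, such that:*

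1. *If $F$ is satisfiable, some $T$ has $\langle T,\theta\rangle=1$ and $\Pr[\langle T,\eta\rangle=1]\le w^{-8}$.*
2. *If $F$ is unsatisfiable, $\eta$ is $2^{-w^2}$-biased.*

*Proof.* **Equations.** Over $\mathbb F_2$, take a variable $z_0$, a variable $z_i$ for each variable $x_i$ of $F$, and a variable $z_c$ for each clause $c$. Represent the literal $x_i$ by the form $z_0+z_i$, and the literal $\neg x_i$ by $z_i$. When $z_0=1$, the form equals $1$ exactly when the literal is false. For each clause $c$, with forms $L_1,L_2,L_3$, impose

$$z_0z_c=L_1L_2,\qquad z_cL_3=0.$$

Also impose $z_j^2=z_0z_j$ for every variable $z_j$. These last equations force every nonzero solution to have $z_0=1$. So there is a nonzero solution if and only if $F$ is satisfiable.

Write each equation as $\langle A,zz^{\mathsf T}\rangle=0$. Let $\mathcal A$ consist of these matrices $A$ and all matrices $E_{ij}+E_{ji}$ with $i\ne j$, where $E_{ij}$ is a matrix unit. Every matrix orthogonal to $\mathcal A$ is symmetric, and a symmetric rank-one matrix over $\mathbb F_2$ has the form $zz^{\mathsf T}$. Thus the rank-one matrices orthogonal to $\mathcal A$ are exactly the matrices $zz^{\mathsf T}$ for nonzero solutions $z$.

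**A constant gap.** For independent uniform vectors $u,u'$ and bits $b_A$, let

$$\xi=u'u^{\mathsf T}+\sum_{A\in\mathcal A}b_AA.$$

If a matrix $Z$ is not orthogonal to $\mathcal A$, then $\langle Z,\xi\rangle$ is a uniform bit. Otherwise $\langle Z,\xi\rangle=(u')^{\mathsf T}Zu$, which equals $1$ with probability $(1-2^{-\operatorname{rank}Z})/2$. Consequently, $\Pr[\langle Z,\xi\rangle=1]$ is

- at most $1/2$ for every $Z$;
- equal to $1/4$ if $Z=zz^{\mathsf T}$ for a nonzero solution $z$;
- at least $3/8$ for every $Z\neq0$, if $F$ is unsatisfiable.

**Amplification.** Let $t=18\log w$ and $\zeta=\xi_1\otimes\dots\otimes\xi_t$, where the $\xi_j$ are independent copies of $\xi$. This tensor has $D=(|F|+1)^{2t}$ entries. Let $\eta$ be the sum of $w^{28}$ independent copies of $\zeta$, and let $\theta=E_{00}^{\otimes t}$.

If $z$ is a nonzero solution, take $T=(zz^{\mathsf T})^{\otimes t}$. Then $\langle T,\theta\rangle=1$, and

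$$\Pr[\langle T,\eta\rangle=1]\le w^{28}4^{-t}=w^{-8}.$$

Now suppose $F$ is unsatisfiable and $T\neq0$. Compute $\langle T,\zeta\rangle$ by contracting $T$ with $\xi_1,\dots,\xi_t$ in turn. A nonzero tensor has a nonzero matrix slice in the factor being contracted, so it stays nonzero with probability at least $3/8$ at each step. The last step gives $1$ with probability at most $1/2$. Therefore $p=\Pr[\langle T,\zeta\rangle=1]$ satisfies $w^{-26}\le(3/8)^t\le p\le1/2$, and

$$0\le\mathbb E(-1)^{\langle T,\eta\rangle}=(1-2p)^{w^{28}}\le2^{-w^2}.\qquad\square$$

### 3.2 The Examples

**Layers and points.** Put

$$\Gamma=\mathbb F_2^D,\qquad m=w^6,\qquad \Omega=[m]\times\Gamma.$$

There are $w^2$ *layers*, arranged in $w$ *rows* of $w$ layers each. A *point* is a triple $(v,a,y)$ consisting of a layer $v$, a *slot* $a\in[m]$ and a *label* $y\in\Gamma$. We identify the points of each layer with $\Omega$.

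**Input bits.** We encode a set $X$ of points by bits $x_{v,a,i,b}$, where $i\in[D]$ and $b\in\{0,1\}$. The bit $x_{v,a,i,b}$ is $1$ if and only if $X$ contains a point $(v,a,y)$ with $y_i=b$. There are $2w^8D$ input bits.

**Definition 3.2.** Define two random sets of points.

- *The positive example $P$.* Choose shares $y_v\in\Gamma$ uniformly, subject to each row summing to $\theta$. Choose independent uniform slots $a_v$. Let $P$ consist of the points $(v,a_v,y_v)$, one for each layer $v$.
- *The negative example $Q$.* Choose shares $y_v\in\Gamma$ uniformly, subject to each row summing to $0$. Choose independent copies $\eta_{v,a}$ of $\eta$. Let $Q$ consist of the points $(v,a,y_v+\eta_{v,a})$, for all $v$ and $a$.

The distribution $\mathcal D_{F,w}$ outputs $(P,1)$ or $(Q,0)$, each with probability $1/2$.

### 3.3 Main Theorem

**Theorem 3.3.** *There is a bound $M=|F|^{O(\log w)}$ for which the following hold.*

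1. *The distribution $\mathcal D_{F,w}$ has dimension at most $M$, and a circuit sampling it can be constructed in time $M$.*
2. *If $F$ is satisfiable, some monotone formula of size at most $M$ errs on $\mathcal D_{F,w}$ with probability at most $w^{-w}$.*
3. *If $F$ is unsatisfiable, every monotone circuit of size at most $2^w$ is correct on $\mathcal D_{F,w}$ with probability at most $1/2+2/w$.*

*Proof.* The first item is immediate from Lemma 3.1. The third is proved in Appendix A. We prove the second, using the usual quadratic-size formula for parity.

Say that a pair $(\varphi_0,\varphi_1)$ of monotone formulas *reads* the bit $b$ on an input if $\varphi_b=1$ and $\varphi_{1-b}=0$. Say that it is *blank* if both formulas are $0$. Add two pairs by the rule

$$(\varphi\oplus\psi)_b=(\varphi_0\wedge\psi_b)\vee(\varphi_1\wedge\psi_{1-b}).$$

If both pairs read bits, the result reads their sum. If both are blank, so is the result. Adding $r$ pairs along a balanced tree multiplies the maximum number of leaves by at most $4^{\lceil\log r\rceil}\le4r^2$.

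Take $T$ from Lemma 3.1 and build a formula in three steps.

- **Slots.** For each $v$ and $a$, add the pairs $(x_{v,a,i,0},x_{v,a,i,1})$ over all $i$ with $T_i=1$. The result reads $\langle T,y\rangle$ if the slot holds the label $y$, and is blank if the slot is empty.
- **Layers.** For each layer, take the componentwise OR of its $m$ slot pairs. If the layer is nonempty and all its labels have the same value of $\langle T,\cdot\rangle$, the result reads that value.
- **Rows.** For each row, add its $w$ layer pairs and keep component $1$. Output the AND of these $w$ formulas.

The formula has at most $w\cdot4w^2\cdot m\cdot4D^2$ leaves. It always accepts $P$, because every row reads $\langle T,\theta\rangle=1$.

In $Q$, call a row *clean* if $\langle T,\eta_{v,a}\rangle=0$ for all its slots. A clean row reads $\langle T,0\rangle=0$, so the formula rejects. Each row fails to be clean with probability at most $w\cdot m\cdot w^{-8}=1/w$, independently of the others. The formula therefore accepts $Q$ with probability at most $w^{-w}$. $\square$

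## 4 Learning Lower Bounds Under rETH

It remains to pad the examples and draw a sample, as in [CdRGS26].

### 4.1 From the Distribution to Partial Monotone Circuit Size

**Theorem 4.1.** *Assume rETH. Fix an integer $C\ge1$, a constant $\gamma\in(0,1/2)$, and a time-constructible function $s_2$ with $n\le s_2(n)\le n^{(\log n)^C}$ for large $n$. There is a function $s_1(n)=(\log n)^{O(\log\log n)}$ with the following property.*

*Given $\Theta(s_2\log s_2)$ labelled examples of dimension $n$ and total length $N$, no algorithm running in time $N^{(\log N)^C}$ distinguishes between these cases:*

- *(Yes) Some monotone formula of size at most $s_1(n)$ agrees with all the examples.*
- *(No) Every monotone circuit of size at most $s_2(n)$ agrees with at most a $1/2+\gamma$ fraction of them.*

*Proof.* Let $F$ have $k$ variables, with $k$ large. After removing repeated clauses, $|F|=O(k^3)$. Let $w$ be the power of two in $[k,2k)$, and put

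$$\beta=\frac1{2(C+1)^2},\qquad n=2^{\lceil k^\beta\rceil}.$$

Since $\log k\le\beta^{-1}\log\log n$, the bound in Theorem 3.3 satisfies

$$M=2^{O(\log^2k)}\le s_1(n)\le n$$

for a suitable $s_1(n)=(\log n)^{O(\log\log n)}$.

Draw $q=\Theta(\gamma^{-2}s_2\log s_2)$ independent examples from $\mathcal D_{F,w}$, where $q$ is a power of two and the implied constant is large. Pad them with zeros to dimension $n$. Then $\log N=O((\log n)^{C+1})$, so

$$s_2,\ q,\ N^{(\log N)^C}\ \le\ 2^{O(\sqrt k)}.$$

If $F$ is satisfiable, the list is a Yes instance except with probability $qw^{-w}=o(1)$.

Suppose $F$ is unsatisfiable. Since $s_2\le2^w$, every monotone circuit of size at most $s_2$ has accuracy at most $1/2+\gamma/2$ on the padded distribution. By Hoeffding's inequality, it agrees with more than a $1/2+\gamma$ fraction of the list with probability at most $\exp(-q\gamma^2/2)$. There are $2^{O(s_2\log s_2)}$ such circuits. A union bound shows that the list is a No instance with probability $1-o(1)$.

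A distinguisher would thus decide 3SAT in randomised time $2^{O(\sqrt k)}$, contradicting rETH. $\square$

**Corollary 4.2.** *Theorem 1.2 holds.*

*Proof.* For the first assertion, take $s_2=\lceil n^c\rceil$ and use $s_1(n)\le n$.

For the second, choose an integer $c\ge\max\{2,2/\epsilon\}$. Then $N=\Theta(n^{c+1}\log n)$, so $n^{c-1}\ge N^{1-\epsilon}$ for large $n$. The minimum monotone formula size and the minimum monotone circuit size are both at most $n$ on Yes instances, and both exceed $n^c$ on No instances. An $N^{1-\epsilon}$-approximation of either would distinguish the cases.

The approximation algorithm need not handle lists that fit no monotone function. Such lists can be recognised and rejected in polynomial time by comparing pairs of examples. $\square$

### 4.2 From Partial Monotone Circuit Size to PAC-Learning

**Theorem 4.3.** *Assume rETH. For every integer $C\ge1$ there is $s_1(n)=(\log n)^{O(\log\log n)}$ such that no algorithm running in time $n^{(\log n)^C}$ PAC-learns monotone formulas of size at most $s_1(n)$ on $n$ variables by monotone circuits.*

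*Proof.* Apply Theorem 4.1 with $C+1$ in place of $C$, with $\gamma=1/4$, and with $s_2(n)=2^{\lceil\log n\rceil^{C+1}}$. Suppose a learner exists for the resulting $s_1$.

Given a list, run the learner for at most $s_2(n)$ steps, answering each request with a uniformly random entry of the list. Accept if it outputs a monotone circuit of size at most $s_2(n)$ that agrees with at least $9/10$ of the list.

A Yes instance defines a valid learning problem, so it is accepted with probability at least $9/10$. A No instance is never accepted. The running time is polynomial in $N$, contradicting Theorem 4.1. $\square$

**Remark 4.4.** For formulas of size $n$, one can pad only to $n=M=k^{O(\log k)}$. Every quasipolynomial function of $n$ is then quasipolynomial in $k$. The two statements in the abstract therefore need only the assumption that 3SAT has no randomised quasipolynomial-time algorithm.

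## A Proof of the Lower Bound for the Noisy-Share Distribution

We prove item 3 of Theorem 3.3. The only consequence of unsatisfiability that we use is that $\eta$ is $2^{-w^2}$-biased.

### A.1 Noisy Layers

A *noisy layer* is a random set $\{(a,y+\eta_a):a\in[m]\}\subseteq\Omega$, where $y\in\Gamma$ is uniform and the $\eta_a$ are independent copies of $\eta$.

In both $P$ and $Q$, any fewer than $w$ shares are independent and uniform. So on any set of fewer than $w$ layers, $P$ consists of independent uniform points of $\Omega$, and $Q$ consists of independent noisy layers.

**Lemma A.1.** *A noisy layer misses a fixed set $S\subseteq\Omega$ of density $\mu$ with probability at most $(1-\mu)^m+m2^{-w^2}$.*

*Proof.* Let $g_a(y)=\Pr_\eta[(a,y+\eta)\in S]$ and $\mu_a=\mathbb E_y\,g_a(y)$. The numbers $\mu_a$ have average $\mu$. The probability of missing $S$ is

$$\mathbb E_y\prod_a(1-g_a(y))\le\prod_a(1-\mu_a)+\sum_a\mathbb E_y|g_a(y)-\mu_a|.$$

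Bound the product by the AM–GM inequality and the sum by (1). $\square$

Note that $(1-\mu)^m$ is the probability that $m$ independent uniform points miss $S$.

### A.2 Sunflowers

A *term* is a set of points in distinct layers. We identify the terms on a set $U$ of layers with $\Omega^U$. For a family $\mathcal F$ of terms and a set $X$ of points, let $\mathcal F(X)=1$ if $X$ contains a member of $\mathcal F$, and $\mathcal F(X)=0$ otherwise.

**Lemma A.2.** *Let $1\le|U|<w$, and let $\mathcal S\subseteq\Omega^U$ have density greater than $w^{-3|U|}$. Then some term $\tau$, properly contained in a member of $\mathcal S$, satisfies*

$$\Pr[\mathcal S(Q)=0\mid\tau\subseteq Q]\le2^{-w^2/2}.$$

*Proof.* **The core.** For a term $\tau$ on a subset of $U$, let $\mu(\tau)$ be the fraction of its extensions in $\Omega^U$ that belong to $\mathcal S$. Choose $\tau$ to maximise $\mu(\tau)w^{-3|\tau|}$.

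The empty term scores more than $w^{-3|U|}$, while a term on all of $U$ scores at most this. Hence $\mu:=\mu(\tau)>0$, and the set $W$ of layers of $U$ not used by $\tau$ is nonempty. Let

$$\mathcal L=\{\rho\in\Omega^W:\tau\cup\rho\in\mathcal S\}.$$

This family has density $\mu$. By maximality, every term $\rho$ on a subset of $W$ satisfies

$$\mu(\tau\cup\rho)\le w^{3|\rho|}\mu. \tag{2}$$

**Independent points.** Draw $\ell=w^4$ independent uniform points in each layer of $W$. Each index tuple in $[\ell]^W$ selects one drawn point per layer. Let $Y$ count the tuples that select a member of $\mathcal L$, so that $\mathbb EY=\ell^{|W|}\mu$.

At most $\ell^{2|W|-|I|}$ ordered pairs of tuples agree exactly on a given $I\subseteq W$. By (2), both tuples of such a pair are counted with probability at most $\mu\cdot w^{3|I|}\mu$. Thus

$$\mathbb EY^2\le(\mathbb EY)^2\sum_{I\subseteq W}(w^3/\ell)^{|I|}=(\mathbb EY)^2(1+1/w)^{|W|}\le e\,(\mathbb EY)^2.$$

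By Cauchy–Schwarz, $\Pr[Y>0]\ge1/e$. Drawing $m=w^2\ell$ points per layer gives $w^2$ independent trials. These points contain no member of $\mathcal L$ with probability at most $(1-1/e)^{w^2}$.

**Noisy layers.** Replace the $m$ independent points in each layer of $W$ by an independent noisy layer, one layer at a time. When all other layers are fixed, containing no member of $\mathcal L$ means that the current layer misses a fixed subset of $\Omega$. By Lemma A.1, each replacement raises the probability of this event by at most $m2^{-w^2}$. The final probability is at most

$$(1-1/e)^{w^2}+wm2^{-w^2}\le2^{-w^2/2}.$$

Since $|U|<w$, the layers of $Q$ in $W$ are independent noisy layers even after conditioning on $\tau\subseteq Q$. The lemma follows. $\square$

Call a family *sparse* if its terms have size less than $w$ and, for every nonempty $U$, its members on $U$ have density at most $w^{-3|U|}$. There are at most $w^{2r}$ sets of $r$ layers. So for a sparse family and any $j\ge1$,

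$$\Pr[P\text{ contains a member of size at least }j]\le\sum_{r\ge j}w^{2r}w^{-3r}\le2w^{-j}. \tag{3}$$

**Lemma A.3.** *For every family $\mathcal F$ of terms of size less than $w$, there is a sparse family $\mathcal F^*$ such that $\mathcal F(X)\le\mathcal F^*(X)$ for all $X$, and*

$$\Pr[\mathcal F^*(Q)>\mathcal F(Q)]\le\delta:=w^{8w}2^{-w^2/2}.$$

*Proof.* Discard the members that are not minimal under inclusion. While the family is not sparse, apply Lemma A.2 to its members on a violating set $U$, add the resulting $\tau$, and again discard nonminimal members.

The function computed can only increase. Each added $\tau$ contains no member of the family before its step, and contains one at all later times. So no term is added twice, and the process ends.

The step adding $\tau$ changes the value on $Q$ with probability at most $2^{-w^2/2}\Pr[\tau\subseteq Q]$. There are at most $(w^2m|\Gamma|)^r$ terms of size $r<w$, and each lies in $Q$ with probability $|\Gamma|^{-r}$. The total probability of a change is therefore at most

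$$2^{-w^2/2}\sum_{r<w}(w^2m)^r\le\delta.\qquad\square$$

### A.3 Approximating the Circuit

Let $K$ be a monotone circuit of size at most $2^w$. In topological order, assign to each node a family of terms of size less than $w/2$.

- **Inputs.** The variable $x_{v,a,i,b}$ receives all one-point terms $\{(v,a,y)\}$ with $y_i=b$. The constants $0$ and $1$ receive $\emptyset$ and $\{\emptyset\}$. These families are exact.
- **OR gates.** Take the union of the two incoming families. This introduces no error.
- **AND gates.** For incoming families $\mathcal F_1,\mathcal F_2$, let $\mathcal H$ consist of those unions $\sigma_1\cup\sigma_2$, with $\sigma_i\in\mathcal F_i$, that are terms. They have size less than $w$. Assign to the gate the members of $\mathcal H^*$ of size less than $w/2$.

Consider the family $\mathcal G$ assigned to an AND gate. Every subset of $P$ is a term, so $\mathcal H(P)=\mathcal F_1(P)\wedge\mathcal F_2(P)$. Lemma A.3 and (3) give

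$$\Pr[\mathcal G(P)<\mathcal F_1(P)\wedge\mathcal F_2(P)]\le2w^{-w/2}.$$

On $Q$, we have $\mathcal H(Q)\le\mathcal F_1(Q)\wedge\mathcal F_2(Q)$ and $\mathcal G(Q)\le\mathcal H^*(Q)$. Hence

$$\Pr[\mathcal G(Q)>\mathcal F_1(Q)\wedge\mathcal F_2(Q)]\le\delta.$$

Let $\mathcal F$ be the family at the output, and apply Lemma A.3 once more. By monotonicity and a union bound over the gates, for large $w$,

$$\Pr[\mathcal F^*(P)<K(P)]\le2^{w+1}w^{-w/2}\le\frac1w,$$

$$\Pr[\mathcal F^*(Q)>K(Q)]\le(2^w+1)\delta\le\frac1w.$$

If $\mathcal F^*$ contains the empty term, it accepts everything, so $K$ rejects $Q$ with probability at most $1/w$. Otherwise (3) with $j=1$ gives $\Pr[\mathcal F^*(P)=1]\le2/w$, so $K$ accepts $P$ with probability at most $3/w$.

In either case, $K$ is correct on $\mathcal D_{F,w}$ with probability at most $1/2+2/w$. This completes the proof of Theorem 3.3. $\square$
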